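\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\K}{\mathcal K}
\newcommand{\ms}{\mathcal S}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}[1]{\langle#1\rangle}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Universality of the $L_p$-Minkowski problem]{Universality of the $L_p$-Minkowski problem\\ with non-positive exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $L_p$-Minkowski problem asks which measures on $\Sp^n$ are $p$-area measures of convex bodies. It is open for $p\le0$, a range which contains the logarithmic, the centro-affine and all super-critical exponents. We show that for every $p\le 0$ and $n\ge2$ it has no answer of the classical kind. Every compact subset of a Euclidean space is approximated by affine sections of the set of $p$-area measures. For rational $p$, deciding whether a discrete measure is a $p$-area measure is NP-hard, already in $\R^3$. In the super-critical range the universality holds even for smooth non-negative densities.
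\end{abstract}

\maketitle

\section{Introduction}

By Minkowski's theorem, a measure on $\Sp^n$ is the surface area measure of a convex body in $\R^{n+1}$ if and only if it has barycentre zero and is not carried by a great subsphere. Since Lutwak \cite{Lut93} introduced the $p$-area measures, a main goal of convex geometry has been to find a description of this kind for every real $p$.

Let $\K_o$ be the class of convex bodies which have the origin as an interior point. If $\Om\in\K_o$ has support function $u$ and surface area measure $\ms(\Om)$, its $p$-area measure is $\ms_p(\Om)=u^{1-p}\ms(\Om)$. We call a measure $\mu$ on $\Sp^n$ \emph{solvable} if $\mu=\ms_p(\Om)$ for some $\Om\in\K_o$. The $L_p$-Minkowski problem is to characterise the solvable measures. When $\mu$ has a density $f$, solvability means that
\begin{equation}\label{lp}
\det(\nabla^2u+uI)=fu^{p-1}\quad\text{on }\Sp^n
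\end{equation}
has a positive weak solution. What is known depends on the sign of $p$.

\begin{itemize}
\item For $p>0$, $p\ne1,n+1$, a discrete measure is solvable if and only if its support lies in no closed hemisphere \cite{CW06,HLYZ05,Zhu15}. For $p=n+1$ the same is true up to a constant factor.

\item The case $p=0$ is the logarithmic Minkowski problem. B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ13} solved it for even measures and symmetric bodies. Their criterion consists of the linear inequalities $\mu(L\cap\Sp^n)\le\frac{\dim L}{n+1}\mu(\Sp^n)$ for subspaces $L$, with a splitting condition in the case of equality. Without symmetry this criterion is not necessary. It is sufficient if the origin may lie on the boundary \cite{CLZ19}. For discrete measures only the essential subspaces matter \cite{BHZ16}, namely the proper subspaces which are positively spanned by the atoms they contain. Necessary conditions on antipodal atoms were found in \cite{BH15,LW26}, and four atoms in the plane were treated in \cite{LLSX}. Baumbach and Henk \cite{BaH} showed that, for fixed normals, the weights which occur form a semialgebraic set.

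\item For $p<0$, densities were treated in \cite{CW06,BBCY} when $p>-n-1$, and there is an obstruction of Kazdan--Warner type when $p=-n-1$ \cite{CW06}. In the super-critical case $p<-n-1$, Guang, Li and Wang \cite{GLW} proved that \eqref{lp} is solvable whenever $f$ lies between two positive constants. This can fail if $f$ has zeros \cite{DLL}. A discrete measure whose support spans $\R^{n+1}$ positively is solvable if it has no essential subspace \cite{Zhu17}. Shan \cite{Shan} recently gave a more general homological condition, which covers all symmetric supports, and an unsolvable example in the plane.
\end{itemize}

For general measures the problem has remained open for every $p\le0$; see \cite{Bor,Shan}. We prove that it has no answer resembling those above. Our first theorem says that the set of solvable measures can have any shape.

\begin{theorem}\label{thm:univ}
Suppose that $n\ge2$ and $p\le0$. Let $X\subset[0,1]^k$ be a non-empty compact set and let $\delta>0$. Then there are discrete measures $\mu_t$ on $\Sp^n$, with a common support, depending affinely and injectively on $t\in[0,1]^k$, such that
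\begin{itemize}
\item[(i)] $\mu_t$ is solvable if $t\in X$;
\item[(ii)] $\mu_t$ is not solvable if $\dist(t,X)\ge\delta$.
\end{itemize}
\end{theorem}

In particular, every compact polyhedron is a retract of an affine section of the set of solvable measures. In the super-critical range this phenomenon does not depend on the presence of atoms.

\begin{theorem}\label{thm:smooth}
Suppose that $n\ge2$ and $p<-n-1$, and let $X$ and $\delta$ be as above. Then there are non-negative functions $f_t\in C^\infty(\Sp^n)$, depending affinely on $t\in[0,1]^k$, such that \eqref{lp} with $f=f_t$ has a positive weak solution if $t\in X$, and has none if $\dist(t,X)\ge\delta$.
\end{theorem}

By \cite{GLW}, adding any positive constant to $f_t$ makes the equation solvable for all $t$. So the passage from $f>0$ to $f\ge0$ leads from unconditional existence to arbitrary behaviour. The next theorem measures the complexity of any criterion.

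\begin{theorem}\label{thm:hard}
Fix $n\ge2$ and $p\le0$.
\begin{itemize}
\item[(i)] If $p$ is rational, the following problem is NP-hard: given non-zero vectors $w_i\in\mathbb Q^{n+1}$ and positive rationals $\alpha_i$, decide whether $\sum\alpha_i\delta_{w_i/|w_i|}$ is solvable.
\item[(ii)] For every $N\ge2$ there is a set of $2N+2n+103$ points of $\Sp^n$ with the following property. If the solvable measures with this support are described by a Boolean combination of sign conditions on polynomials $R_j$ in the weights, then $\sum_j\deg R_j\ge2^{N-1}$.
\end{itemize}
\end{theorem}

Each of the complete criteria recalled above is a list of conditions whose failure is easy to certify: one exhibits a hemisphere, a subspace or a non-zero barycentre. By part (i), unless $\mathrm{NP}=\mathrm{coNP}$, no criterion whose failure can be certified in polynomial time exists for rational $p\le0$. Part (ii) is an unconditional statement in the same direction.

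The logarithmic Minkowski problem is often posed for bodies which may have the origin on the boundary. In $\R^3$ this makes no difference to our results.

\begin{theorem}\label{thm:bdry}
For $p=0$ and $n=2$, Theorems \ref{thm:univ} and \ref{thm:hard} remain true if $\K_o$ is replaced by the class of all convex bodies containing the origin.
\end{theorem}

The range $p\le0$ in Theorems \ref{thm:univ} and \ref{thm:hard} is sharp, by the results quoted for $p>0$. For $n=2$ our discrete measures have exactly one essential subspace, spanned by one pair of antipodal atoms. Thus they are just outside the scope of the existence theorems of \cite{BHZ16,Zhu17}. We do not treat the case $n=1$, and for $p<0$ we do not treat bodies with the origin on the boundary.

The only related complexity result known to us is that of Gritzmann and Hufnagel \cite{GH99} on computing the solution of the classical Minkowski problem. There the difficulty appears only when the dimension grows, and existence is easy to decide. The word universality is borrowed from Mn\"ev's theorem \cite{Mn88}, which we do not use.

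We now describe the proof. Consider a measure on $\Sp^2$ with a heavy atom at the north pole and light atoms in the southern hemisphere. An a priori estimate shows that any solution is close to a pyramid with apex at the origin. A facet can have small $p$-area for two reasons: it may pass very near the origin, or it may be very small. So a solution selects a subset $S$ of the atoms, namely those which form the sides of the pyramid, and exponentially many subsets are possible.

Two of the atoms test this choice. The first is at the south pole, and its facet must fit near the apex. The facet of the second must fit along an edge of the pyramid. Each can carry only a limited mass, and the two limits depend on $S$. We place the remaining atoms so that the two tests read $\sum_{i\in I}a_i\ge T$ and $\sum_{i\in I}a_i\le T$, where $a_i$ and $T$ are prescribed integers and $I$ is the variable part of $S$. When both tests are passed, a topological argument produces a solution. In this way the subset sum problem is embedded in the $L_p$-Minkowski problem.

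Section \ref{sec:2} contains the a priori estimates. In Section \ref{sec:3} we deduce Theorems \ref{thm:univ}--\ref{thm:hard} from two propositions, which are proved in Sections \ref{sec:4} and \ref{sec:5}. Theorem \ref{thm:bdry} is proved in Section \ref{sec:6}. For standard facts on convex bodies we refer to \cite{Sch14}.

\section{A priori estimates}\label{sec:2}

Throughout the paper $q=1-p\ge1$. In this section $n=2$. We write points of $\R^3$ as $(x,z)$ with $x\in\R^2$, and put $e=(0,0,1)$. The area of a planar set $P$ is $|P|$. For planar convex sets, $h_P$ is the support function and $V(P,Q)$ is the mixed area. Minkowski's inequality states that $V(P,Q)^2\ge|P||Q|$.

Let $v_l\in\mathbb Q^2$, $l\in\LL$, be finitely many vectors which are pairwise linearly independent, span $\R^2$ positively, and satisfy $\frac12\le|v_l|\le2$. Three of the indices are called $+,-,0$, and
\[
v_0=\tfrac12(v_++v_-),\qquad D:=|\det(v_+,v_-)|.
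\]
Put $w_l=(v_l,-1)$. We study the measures
\begin{equation}\label{mu}
\mu=\delta_e+\eta^{q+2}b\,\delta_{-e}+\eta^q\sum_{l\in\LL}m_l|w_l|^p\,\delta_{w_l/|w_l|},\qquad m_0=\eta\kappa,
\end{equation}
where $\eta,b,\kappa,m_l$ are positive.

Let $H\ge2$ be an upper bound for the number of indices, for $b,\kappa,m_l$, and for the numerators and denominators of the coordinates of the $v_l$. In Sections \ref{sec:2} and \ref{sec:4}, the letter $C$ and the constants in $O(\cdot)$ stand for powers of $H$ whose ex\-po\-nents depend only on $p$. We assume that $\eta\le1/C$ for a sufficiently large such power.

A measure with the same support is called \emph{close} to $\mu$ if each of its weights differs from that of $\mu$ by a factor in $[1-\eta,1+\eta]$. Replacing $\mu$ by a close measure multiplies the right-hand sides of \eqref{sys} below by $1+O(\eta)$. These factors are absorbed by the error terms in all our arguments, and we do not display them.

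\subsection{Polygons with the given normals}

For $h\in\R^{\LL}$ let
\[
P[h]=\{x:\lb{x,v_l}\le h_l\text{ for all }l\in\LL\}.
\]
Let $\ell_l[h]\ge0$ be the length of $P[h]\cap\{\lb{x,v_l}=h_l\}$, divided by $|v_l|$. Then $\ell_l=\partial|P[h]|/\partial h_l$ and $2|P[h]|=\sum h_l\ell_l$.

\begin{lemma}\label{lem:poly}
\begin{itemize}
\item[(i)] The functions $\ell_l$ are $C$-Lipschitz in $h$. Hence they are $C$-Lipschitz functions of the polygon in the Hausdorff distance.
\item[(ii)] If $P[h]$ has interior points, then $|P[h]|\ge(\diam P[h])^2/C$.
\item[(iii)] We have $\ell_0[h]\le\frac4D\max\{\frac12(h_++h_-)-h_0,\,0\}$. Equality holds if $P[h]$ contains the whole chord which the line $\lb{x,v_0}=h_0$ cuts from the wedge $\{\lb{x,v_+}\le h_+,\ \lb{x,v_-}\le h_-\}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $j\ne l$ we have $|\det(v_j,v_l)|\ge1/C$. So the $l$-th edge is an interval whose ends are a maximum and a minimum of linear functions of $h$ with coefficients at most $C$. This gives the first assertion of (i). The second follows by taking $h_l=h_P(v_l)$.

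The edge vectors of a polygon $P$ sum to zero. Hence $P$ has two edges of length at least $\diam P/C$, and they are quantitatively non-parallel. This gives (ii).

If $s=\frac12(h_++h_-)-h_0>0$, the line in (iii) cuts a triangle of area $2s^2/D$ from the wedge. Differentiating in $s$ gives (iii).
\end{proof}

Call $S\subset\LL$ \emph{admissible} if
\[
P_S=\{x:\lb{x,v_l}\le1\text{ for all }l\in S\}
\]
is bounded and has an edge with normal $v_l$ for each $l\in S$. Denote its area by $A_S$, and its normalised edge lengths by $\ell_l^S$, so that $\ell^S_l=0$ for $l\notin S$. For $l\in S$, the number $\ell_l^S$ is a non-zero rational function of three of the vectors, and so $\ell_l^S\ge1/C$. Define
\begin{equation}\label{gamma}
\gamma_l^S=\Big(\frac{2m_lA_S}{\ell_l^S}\Big)^{1/q},\qquad
Q_S(r)=\{x:\lb{x,v_l}\le\gamma_l^S-r\text{ for all }l\in S\}.
\end{equation}
The two limits on the mass mentioned in the introduction are
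\begin{equation}\label{cap}
\beta_S=\max_{r\ge0}\frac{r^q|Q_S(r)|}{A_S},\qquad
\sigma_S=\frac{4c_q}{DA_S}\Big(\frac{\gamma_+^S+\gamma_-^S}2\Big)^{q+1}.
\end{equation}
Here $c_q=\max_{0\le\xi\le1}\xi^q(1-\xi)$, and $\sigma_S$ is defined only if $+,-\in S$.

\subsection{The shape of a solution}

If $\ms_p(\Om)$ is discrete and $\Om\in\K_o$, then $\ms(\Om)$ is discrete with the same support. By Minkowski's theorem $\Om$ is a polytope with these facet normals. Since $\ms_p$ is homogeneous of degree $q+2>0$, it suffices to solve the problem up to a constant factor. After a dilation we may therefore write
\[
\Om=\{(x,z):-d\le z\le1,\ \lb{x,v_l}\le z+g_l\text{ for all }l\in\LL\},\qquad d,g_l>0.
\]
Let $P(z)$ be the section of $\Om$ at height $z$, and let $\ell_l(z)$ be its normalised edge lengths. Put
\[
A=|P(1)|,\qquad F_l=\int_{-d}^1\ell_l(z)\,dz.
\]
The facet with normal $w_l$ has area $|w_l|F_l$, and its plane is at distance $g_l/|w_l|$ from the origin. Its $p$-area is thus $|w_l|^pg_l^qF_l$. Hence $\ms_p(\Om)$ is a multiple of $\mu$ if and only if
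\begin{equation}\label{sys}
g_l^qF_l=\eta^qm_lA\quad(l\in\LL),\qquad d^q|P(-d)|=\eta^{q+2}bA.
\end{equation}
By Lemma \ref{lem:poly} (i), every such polytope satisfies
\begin{equation}\label{Flow}
F_l\ge\ell_l(1)\min\{1,\ell_l(1)\}/C.
\end{equation}

\begin{lemma}\label{lem:pyr}
Let $S$ be admissible. Suppose that $d\le C\eta^{1/2}$, that $g_l\le C\eta^{1/2}$ for $l\in S$, and that $P(1)\supset(1-C\eta^{1/4})P_S$. Then, for all $l\in\LL$ and $z\in[0,1]$,
\[
A=A_S+O(\eta^{1/4}),\qquad \ell_l(z)=z\ell_l^S+O(\eta^{1/4}),\qquad F_l=\tfrac12\ell_l^S+O(\eta^{1/4}).
\]
\end{lemma}

\begin{proof}
Since $\Om$ contains the origin, $zP(1)\subset P(z)\subset(z+C\eta^{1/2})P_S$ for $z\in[0,1]$. For $z<0$ we have $P(z)\subset C\eta^{1/2}P_S$. Now apply Lemma \ref{lem:poly} (i).
\end{proof}

\begin{proposition}\label{prop:apriori}
If a measure close to $\mu$ is solvable, then there is an admissible set $S$ such that
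\[
b\le(1+C\eta^{1/4})\beta_S,\qquad\text{and}\qquad\kappa\le(1+C\eta^{1/4})\sigma_S\ \text{ if }+,-\in S.
\]
\end{proposition}

\begin{proof}
Write $P=P(1)$ and $R=\diam P$. Note that $P$ contains the disc $B_{1/2}$ of radius $\frac12$ about $0$, so $R\ge1$.

\emph{Step 1. We show that $R\le C$.} By Lemma \ref{lem:poly} (ii),
\[
\sum_l(1+g_l)\ell_l(1)=2A\ge R^2/C.
\]
In each non-zero term both factors are at most $2R$. So for some $l$ we have $1+g_l\ge R/C$ and $\ell_l(1)\ge R/C$. By \eqref{Flow}, $F_l\ge R/C$, and then \eqref{sys} gives $g_l^q\le C\eta^qR$. Since $q\ge1$, it follows that $g_l\le C\eta R$. Therefore $R\le C$.

\emph{Step 2. We find $S$.} Call an edge of $P$ long if $\ell_l(1)\ge\eta^{1/4}$. For a long edge, \eqref{Flow} and \eqref{sys} give $g_l^q\le C\eta^{q-1/2}$, so $g_l\le C\eta^{1/2}$. The other edges have total length $O(\eta^{1/4})$.

Along a chain of short edges joining two consecutive long edges, the normal turns by less than $\pi$. Otherwise $P$ would have width $O(\eta^{1/4})$ in some direction, which contradicts $P\supset B_{1/2}$. So the lines of the two long edges meet within distance $O(\eta^{1/4})$ of the chain. Thus the constraints belonging to the long edges define a bounded polygon within distance $O(\eta^{1/4})$ of $P$. Replacing $1+g_l$ by $1$ in these constraints moves this polygon by $O(\eta^{1/2})$. The result is $P_S$ for an admissible set $S$ of long edges.

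Hence $P\supset(1-C\eta^{1/4})P_S$, and $g_l\le C\eta^{1/2}$ for $l\in S$. As $P(-d)$ is non-empty, also $d\le C\eta^{1/2}$.

\emph{Step 3. We derive the inequalities.} By Lemma \ref{lem:pyr} and \eqref{sys}, $g_l\le\eta'\gamma_l^S$ for $l\in S$, where $\eta'=(1+C\eta^{1/4})\eta$. Hence $P(-d)\subset\eta'Q_S(d/\eta')$, and
\[
\eta^{q+2}bA=d^q|P(-d)|\le(\eta')^{q+2}A_S\beta_S.
\]
If $+,-\in S$, put $\bar g=\frac12(g_++g_-)$. By Lemma \ref{lem:poly} (iii),
\[
\eta^{q+1}\kappa A=g_0^qF_0\le(1+d)\frac4Dg_0^q(\bar g-g_0)\le(1+d)(\eta')^{q+1}A_S\sigma_S.
\]
Both assertions follow, since $A=A_S+O(\eta^{1/4})$.
\end{proof}

\section{Proofs of Theorems \ref{thm:univ}--\ref{thm:hard}}\label{sec:3}

\subsection{Two propositions}

Let $\mu$ be a discrete measure with support $\{\nu_0,\dots,\nu_s\}\subset\Sp^n$. We identify measures carried by this set with their weight vectors in $\R^{s+1}$. We call $\mu$ \emph{stably solvable} if there are
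\begin{itemize}
\item a box $\mathcal D\subset\R^s$ and a continuous family of polytopes $\Om_y\in\K_o$, $y\in\mathcal D$, with facet normals among the $\nu_i$, and
\item linearly independent linear forms $\Psi_1,\dots,\Psi_s$ on $\R^{s+1}$ which vanish at $\mu$,
\end{itemize}
such that $\Psi_i(\ms_p(\Om_y))$ is negative on one of the two faces of $\mathcal D$ on which $y_i$ is constant, and positive on the other. By the Poincar\'e--Miranda theorem \cite{Mir}, these $s$ functions then have a common zero in $\mathcal D$. At this zero $\ms_p(\Om_y)$ is a positive multiple of $\mu$. So $\mu$ is solvable, because $p\ne n+1$.

For positive integers $a_1,\dots,a_N$ and $I\subset\{1,\dots,N\}$, write $a(I)=\sum_{i\in I}a_i$. The main construction is the following.

\begin{proposition}\label{prop:key}
Let $n=2$, $p\le0$ and $0<\delta_0\le\frac14$, and let $a_1,\dots,a_N$ be positive integers. There are measures $\mu_{T,\lambda}$ of the form \eqref{mu}, with the same $\eta$ and the same $2N+107$ support points, depending affinely and injectively on
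\[
(T,\lambda)\in\big[1,\textstyle\sum a_i\big]\times[-\tfrac12,\tfrac12]^N,
\]
with the following properties. Let $T$ be an integer and let $\mu$ be close to $\mu_{T,\lambda}$.
\begin{itemize}
\item[(i)] If $\mu$ is solvable, there is a set $I$ with $a(I)=T$ and $\lambda_i>-\delta_0$ for all $i\in I$.
\item[(ii)] If there is a set $I$ with $a(I)=T$ and $\lambda_i\ge\delta_0$ for all $i\in I$, then $\mu$ is stably solvable.
\end{itemize}
For fixed rational $p$ and rational data, the vectors $w_l$ and rational weights close to those of $\mu_{T,\lambda}$ can be computed in polynomial time.
\end{proposition}

To pass to smooth densities, choose for each small $\rho>0$ a smooth non-decreasing function $\chi_\rho\ge0$ on $[-1,1]$. We require that it vanishes on $[-1,\cos\rho]$ and that $\nu\mapsto\chi_\rho(\lb{\nu,\nu_i})$ has integral one over $\Sp^n$. For $\mu=\sum\alpha_i\delta_{\nu_i}$, let $\mu^\rho$ be the measure with density $\sum\alpha_i\chi_\rho(\lb{\nu,\nu_i})$.

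\begin{proposition}\label{prop:smooth}
Let $p<-n-1$. Let $\mu_j\to\mu$ be discrete measures with the same support, and let $\rho_j\to0$.
\begin{itemize}
\item[(i)] If all the measures $\mu_j^{\rho_j}$ are solvable, then so is $\mu$.
\item[(ii)] If $\mu$ is stably solvable, then $\mu_j^{\rho_j}$ is solvable for all large $j$.
\end{itemize}
\end{proposition}

\subsection{Raising the dimension}

Let $\mu$ be a discrete measure on the unit sphere of $\R^m$, with total mass $|\mu|$. Let $e'$ be the last basis vector of $\R^{m+1}$, and put
\[
\hat\mu=\mu+\frac{|\mu|}{2m}(\delta_{e'}+\delta_{-e'}).
\]
This depends linearly on $\mu$.

\begin{lemma}\label{lem:lift}
If $\hat\mu$ is solvable, so is $\mu$. If $p=0$ and $\mu$ is solvable, so is $\hat\mu$. If $p<0$ and $\mu$ is stably solvable, so is $\hat\mu$.
\end{lemma}

\begin{proof}
A solution for $\hat\mu$ is necessarily a prism $\Om\times[-(1-\xi)a,\xi a]$, with $a>0$ and $0<\xi<1$. The $p$-area measure of such a prism is
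\[
a\,\ms_p(\Om)+a^q\vol(\Om)\big(\xi^q\delta_{e'}+(1-\xi)^q\delta_{-e'}\big).
\]
This proves the first assertion. For the second, take $a=1$ and $\xi=\frac12$, and use $|\ms_0(\Om)|=m\vol(\Om)$.

For the third, use the prisms over $\Om_y$ with $\xi\in[\frac14,\frac34]$ and $a\in[1/M,M]$. To the forms $\Psi_i$ add the two forms
\[
\alpha_{e'}-\alpha_{-e'}\qquad\text{and}\qquad\alpha_{e'}+\alpha_{-e'}-\frac1m\sum_{i}\alpha_i,
\]
where $\alpha_{\pm e'}$ are the new weights and $\alpha_i$ the old ones. The first changes sign with $\xi$. Since $q>1$, the second changes sign with $a$ if $M$ is large.
\end{proof}

Applying the lemma $n-2$ times, we obtain Proposition \ref{prop:key} on $\Sp^n$, with $2N+2n+103$ atoms. The only change is that for $p=0$ the conclusion of (ii) becomes ``solvable''.

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Choose $\varrho\in(0,\frac12]$ with $3\varrho\sqrt k<\delta$. Choose $t^1,\dots,t^r\in X$ such that every point of $X$ is within $\varrho$ of one of them in the maximum norm. We use $N=2kr$ indices $(j,i,\pm)$, where $j\le r$ and $i\le k$. They are divided into $r$ groups according to $j$. Put
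\[
\lambda_{j,i,\pm}(t)=\tfrac14\big(2\varrho\pm(t_i-t_i^j)\big),\qquad\delta_0=\varrho/4.
\]

Consider the positive real weights on the $N$ indices for which every group has sum $1$. If $I$ is not a union of groups, then the sum over $I$ is a non-constant affine function of these weights. So there are rational weights for which the only sets with sum $1$ are the $r$ groups. Clearing denominators, we get positive integers $a_{j,i,\pm}$ and $T$ such that $a(I)=T$ exactly when $I$ is one of the groups.

Let $\mu_t=\mu_{T,\lambda(t)}$. If $t\in X$, then $|t-t^j|_\infty\le\varrho$ for some $j$. So $\lambda(t)\ge\delta_0$ on the $j$-th group, and $\mu_t$ is solvable. Conversely, if $\mu_t$ is solvable, then $\lambda(t)>-\delta_0$ on some group $j$. This means that $|t-t^j|_\infty<3\varrho$, and hence $\dist(t,X)<\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
The measures $\mu_t$ just constructed are stably solvable for $t\in X$. The sets $X$ and $\{t\in[0,1]^k:\dist(t,X)\ge\delta\}$ are compact. By Proposition \ref{prop:smooth}, for small $\rho$ the measure $\mu_t^\rho$ is solvable for all $t$ in the first set and for no $t$ in the second. Let $f_t$ be its density.
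\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Take $\delta_0=\frac14$ and $\lambda_i=\frac12$ for all $i$. For an integer $T$, a measure close to $\mu_{T,\lambda}$ is then solvable if and only if $a(I)=T$ for some $I$. This is a polynomial time reduction from the subset sum problem, which is NP-complete \cite{Karp}. Part (i) follows.

For (ii), let $a_i=2^i$. The measures $\mu_{T,\lambda}$ lie on a line. For the integers $T=1,\dots,2^{N+1}-2$ they are solvable exactly when $T$ is even. So each of the $2^{N+1}-3$ intervals $[T,T+1]$ contains a root of some $R_j$ which does not vanish identically on the line. A root lies in at most two of these intervals. Hence $\sum\deg R_j\ge2^N-\frac32\ge2^{N-1}$.
\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{sec:4}

Let $\Lambda=\sum a_i+\lceil1/\delta_0\rceil$. We write $O_\Lambda(\cdot)$ when the implied constant is a power of $\Lambda$, and $c$ for the reciprocal of such a power. The exponents depend only on $p$. The parameters are chosen in the order
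\[
\eps=\Lambda^{-k_1},\qquad H=\eps^{-k_2},\qquad\eta=H^{-k_3},
\]
where $k_1,k_2,k_3$ are large integers depending only on $p$. In particular, every error $O(\eta^{1/8})$ may be assumed to be smaller than $\eps^4$.

\subsection{The normals}

Fix $101$ rational unit vectors within $10^{-3}$ of the vertices of a regular $101$-gon, one of them being $(1,0)$. Add the $N+1$ unit vectors
\[
\Big(\frac{1-y^2}{1+y^2},\frac{2y}{1+y^2}\Big),\qquad y=\frac{j}{1000\Lambda},\quad j=1,\dots,N+1.
\]
We call these $N+102$ vectors the \emph{base normals}, and denote their index set by $\B$. The polygon $P_\B$ is circumscribed about the unit disc and is contained in $B_{1.001}$. Its edges have length at least $c$.

The vector $(1,0)$ and the $N+1$ added vectors lie in a short arc whose antipodal arc contains no base normal. They determine $N+1$ consecutive vertices $x_0,\dots,x_N$ of $P_\B$. The exterior angles $\phi_i$ at these vertices have rational sines, and $\sin\phi_i\ge1/(1000\Lambda)$. Put
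\[
\tau=\frac1{4000\Lambda^2},\qquad\tau_i=\frac\tau{\sin\phi_i},\qquad\text{so that}\quad\sum_{i=1}^N\tau_i\le\frac14.
\]

The remaining normals cut off these vertices.
\begin{itemize}
\item For $1\le i\le N$, the line $\lb{x,v_i}=1$ meets the two edges at $x_i$ at distances $\eps a_i$ and $\eps\tau_i$ from $x_i$. It cuts off a triangle of area $\frac12\eps^2\tau a_i$.
\item The line $\lb{x,v_+}=1$ meets the two edges at $x_0$ at distances $2\Lambda\eps$ and $\Lambda\eps$ from $x_0$. For $v_-$ the two distances are interchanged. Together these two lines cut off an area $\Delta=O_\Lambda(\eps^2)$.
\item As before, $v_0=\frac12(v_++v_-)$.
\end{itemize}
Let $\LL$ be the disjoint union of $\B$ and $\{+,-,0,1,\dots,N\}$. The $2N+105$ vectors $v_l$ are pairwise linearly independent, and $D\ge c$. Each is obtained by a bounded number of arithmetic operations from $\eps$ and from rationals whose numerators and denominators are $O_\Lambda(1)$. So the assumptions of Section \ref{sec:2} on the $v_l$ hold. Moreover,
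\begin{equation}\label{depth}
1<h_{P_\B}(v_l)\le1+O_\Lambda(\eps)\qquad\text{for }l\notin\B.
\end{equation}

For $I\subset\{1,\dots,N\}$, the set $S(I)=\B\cup\{+,-\}\cup I$ is admissible, and
\begin{equation}\label{area}
A_{S(I)}=A_\B-\Delta-\tfrac12\eps^2\tau\,a(I).
\end{equation}
For $l\in S(I)\setminus\B$, the number $\ell_l^*=\ell_l^{S(I)}$ does not depend on $I$, and it is $O_\Lambda(\eps)$.

\subsection{The weights}

Define
\[
m_j=\frac{\ell_j^\B}{2A_\B}\quad(j\in\B),\qquad
m_\pm=\frac{4^q\ell_\pm^*}{2A_\B},\qquad
m_i=\frac{(1+\lambda_i)\ell_i^*}{2A_\B}\quad(1\le i\le N).
\]
Then $\sum_{j\in\B}m_j=1$ and $m_j\ge c$ for $j\in\B$. All other $m_l$ are $O_\Lambda(\eps)$. Put
\[
r_*=\frac q{q+2},\qquad\beta_*=r_*^q(1-r_*)^2=\max_{0\le r\le1}r^q(1-r)^2,\qquad\sigma_*=\frac{4^{q+2}c_q}{DA_\B},
\]
and define
\begin{equation}\label{bk}
\begin{split}
b&=\beta_*\Big[1+\frac{q+2}{2qA_\B}\,\eps\Big(4\Lambda+T-\frac12\Big)\Big],\\
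\kappa&=\sigma_*\Big[1-\frac1{qA_\B}\Big(\Delta+\frac12\eps^2\tau\Big(T+\frac12\Big)\Big)\Big].
\end{split}
\end{equation}

Let $\mu_{T,\lambda}$ be the measure \eqref{mu} with these data. It depends affinely and injectively on $(T,\lambda)$. The numbers $1/\eps$ and $1/\eta$ are fixed powers of $\Lambda$. For fixed rational $p$, the weights are obtained from rational numbers of polynomial length by arithmetic operations and roots of fixed order. So they can be computed with relative error $\eta$ in polynomial time.

\subsection{The values of $\beta_S$ and $\sigma_S$}

By \eqref{gamma}, $\gamma_\pm^{S(I)}=4(A_{S(I)}/A_\B)^{1/q}$. Hence $\sigma_{S(I)}=\sigma_*(A_{S(I)}/A_\B)^{1/q}$. By \eqref{area} and \eqref{bk},
\begin{equation}\label{sigma}
\frac{\sigma_{S(I)}-\kappa}{\sigma_*}=\frac{\eps^2\tau}{2qA_\B}\Big(T+\frac12-a(I)\Big)+O_\Lambda(\eps^4).
\end{equation}

For an admissible set $S\supset\B$, let
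\[
L_S=\sum_{j\in\B}(\ell_j^\B-\ell_j^S)
\]
be the total length removed from the edges of $P_\B$. All the cuts have size $O_\Lambda(\eps)$. Therefore $A_S=A_\B-O_\Lambda(\eps^2)$, and
\begin{equation}\label{gj}
\gamma_j^S=1+\frac{\ell_j^\B-\ell_j^S}{q\,\ell_j^\B}+O_\Lambda(\eps^2)=1+O_\Lambda(\eps)\qquad(j\in\B).
\end{equation}

\begin{lemma}\label{lem:beta}
Let $S$ be admissible.
\begin{itemize}
\item[(a)] If $S\not\supset\B$, then $\beta_S\le(1-c)\beta_*$.
\item[(b)] If $S\supset\B$ and $\gamma_l^S\le1-\frac{\delta_0}{2q}$ for some $l\in S\setminus\B$, then $\beta_S\le(1-c)\beta_*$.
\item[(c)] If $S\supset\B$, then
\[
\beta_S\le\beta_*\Big(1+\frac{q+2}{2qA_\B}L_S\Big)+O_\Lambda(\eps^2).
\]
If moreover $\gamma_l^S\ge1+\frac{\delta_0}{2q}$ for all $l\in S\setminus\B$, then $r_*^q|Q_S(r_*)|/A_S$ equals the right-hand side up to $O_\Lambda(\eps^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
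We drop the superscript from $\gamma_l^S$.

(a) The numbers $\theta_l=\ell_l^S/(2A_S)$, $l\in S$, have sum $1$. Put $M_S=\sum_{l\in S}m_l$. By Jensen's inequality,
\[
\sum\theta_l\gamma_l\le\Big(\sum\theta_l\gamma_l^q\Big)^{1/q}=M_S^{1/q}.
\]
If $Q_S(r)$ is non-empty, Minkowski's inequality gives
\[
\sqrt{|Q_S(r)|A_S}\le V(Q_S(r),P_S)\le A_S\Big(\sum\theta_l\gamma_l-r\Big).
\]
Hence $\beta_S\le\beta_*M_S^{(q+2)/q}$. If a base normal is missing, then $M_S\le1-c+O_\Lambda(\eps)$, and (a) follows.

(b) Let $\gamma'=\max_{j\in\B}\gamma_j=1+O_\Lambda(\eps)$. For $r<\gamma'$, the set $Q_S(r)$ lies in $G=(\gamma'-r)P_\B$, and it is empty for $r>\gamma'$. The function $\lb{\cdot,v_l}$ has oscillation at most $5$ on $G$, and its maximum is at least $\gamma'-r$ by \eqref{depth}. So the constraint $\lb{x,v_l}\le\gamma_l-r$ removes from $G$ a cap of depth at least $\delta_0/(3q)$. This cap contains a homothetic copy of $G$ with ratio $\delta_0/(15q)$. Thus
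\[
|Q_S(r)|\le\Big(1-\Big(\frac{\delta_0}{15q}\Big)^2\Big)(\gamma'-r)^2A_\B,
\]
and (b) follows.

(c) Let $Q'(r)\supset Q_S(r)$ be the polygon defined by the constraints with $j\in\B$ only. By Minkowski's inequality for $Q'(r)$ and $P_\B$, and by \eqref{gj}, a non-empty $Q'(r)$ satisfies
\[
\sqrt{|Q'(r)|/A_\B}\le\bar\gamma-r,\qquad\bar\gamma=\sum_{j\in\B}m_j\gamma_j=1+\frac{L_S}{2qA_\B}+O_\Lambda(\eps^2).
\]
So $\beta_S\le\beta_*\bar\gamma^{\,q+2}A_\B/A_S$, which gives the upper bound.

Under the additional assumption, \eqref{depth} and \eqref{gj} show that $Q_S(r_*)=Q'(r_*)$. Near the polygon $(1-r_*)P_\B$, the area is a quadratic polynomial in the support numbers. Hence
\[
|Q'(r_*)|=(1-r_*)^2A_\B+(1-r_*)L_S/q+O_\Lambda(\eps^2).
\]
Since $1-r_*=2/(q+2)$, this is the last assertion.
\end{proof}

\subsection{Proof of part (i)}

Let $S$ be given by Proposition \ref{prop:apriori}. As $b>\beta_*$, neither case (a) nor case (b) of Lemma \ref{lem:beta} can occur. So $S\supset\B$.

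If $0\in S$, then $\gamma_0^S\le(C\eta)^{1/q}\le\frac12$, because $m_0=\eta\kappa$. This is case (b), so $0\notin S$. Let $I=S\cap\{1,\dots,N\}$. For $i\in I$,
\begin{equation}\label{gi}
\gamma_i^S=\big((1+\lambda_i)A_S/A_\B\big)^{1/q}\le1+\lambda_i/q.
\end{equation}
Since case (b) does not occur, $\lambda_i>-\delta_0$.

By construction,
\begin{equation}\label{LS}
L_S=\eps\Big(L_0+a(I)+\sum_{i\in I}\tau_i\Big),
\end{equation}
where $L_0=4\Lambda$ if both $+$ and $-$ belong to $S$, and $L_0\le3\Lambda$ otherwise. Proposition \ref{prop:apriori}, Lemma \ref{lem:beta} (c) and \eqref{bk} give
\[
L_0+a(I)+\tfrac14\ge4\Lambda+T-\tfrac12-O_\Lambda(\eps).
\]
Since $a(I)\le\Lambda-4$, we must have $L_0=4\Lambda$, that is, $S=S(I)$. As $a(I)$ and $T$ are integers, it also follows that $a(I)\ge T$.

The second inequality of Proposition \ref{prop:apriori} now applies. Together with \eqref{sigma} it gives $a(I)\le T+\frac12+O_\Lambda(\eps^2)$. Hence $a(I)=T$.

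\subsection{Proof of part (ii)}

Let $S=S(I)$. By the formula in \eqref{gi}, $\gamma_i^S\ge1+\delta_0/(2q)$ for $i\in I$. Also $\gamma_\pm^S\ge3.9$. From Lemma \ref{lem:beta} (c), \eqref{LS}, \eqref{bk} and \eqref{sigma} we get
\begin{equation}\label{margin}
\frac{r_*^q|Q_S(r_*)|}{A_S}\ge(1+c\eps)\,b,\qquad\sigma_S\ge(1+c\eps^2)\,\kappa.
\end{equation}

We define a family of polytopes of the form considered in Section \ref{sec:2}, with one parameter for each equation of \eqref{sys}.
\begin{itemize}
\item For $l\in S$, let $g_l=\eta\gamma_l^S\exp(y_l)$, where $|y_l|\le\eta^{1/8}$.
\item Let $g_0=\xi\bar g$, where $\bar g=\frac12(g_++g_-)$ and $\frac q{q+1}\le\xi\le1$.
\item Let $i\in\{1,\dots,N\}\setminus I$. Denote by $x_i(g)=x_i+O(\eta)$ the point where the lines $\lb{x,v_j}=1+g_j$ of the two base normals adjacent to $x_i$ meet. Let
\[
g_i=\lb{x_i(g),v_i}-1-y_i,\qquad0\le y_i\le\eta^{1/4}.
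\]
Since $\lb{x_i,v_i}-1\ge1/C$, we have $g_i\ge1/C$.
\item Let $d=\eta r$, where $r_*\le r\le2$.
\end{itemize}
All these polytopes belong to $\K_o$ and satisfy the hypotheses of Lemma \ref{lem:pyr}. Up to a positive factor, the difference of the two sides of each equation in \eqref{sys} is a linear form in the weights of $\ms_p(\Om)$. These forms are independent and vanish at $\mu$. It remains to check that each of them changes sign across the corresponding pair of faces of the box of parameters.

For $l\in S$, Lemma \ref{lem:pyr} gives
\[
g_l^qF_l=\eta^qm_lA\exp(qy_l)\big(1+O(\eta^{1/4})\big).
\]
This is greater than $\eta^qm_lA$ when $y_l=\eta^{1/8}$, and smaller when $y_l=-\eta^{1/8}$.

Next consider $i\notin I$. For $z\le1$, the section $P(z)$ lies in a wedge with vertex $x_i(g)-(1-z)x_i$, and $\lb{\cdot,v_i}$ attains its maximum over the wedge at this vertex. If $y_i=0$ and $z<1$, the maximum is less than $z+g_i$, because $\lb{x_i,v_i}>1$. So $F_i=0$. If $y_i=\eta^{1/4}$, the $i$-th constraint cuts a small triangle from the vertex $x_i(g)$ of the top facet, and $\ell_i(1)\ge\eta^{1/4}/C$. By \eqref{Flow},
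\[
g_i^qF_i\ge\eta^{1/2}/C>\eta^qm_iA.
\]

For the index $0$, we have $F_0=0$ when $\xi=1$. Let $\xi=q/(q+1)$, the point where $\xi^q(1-\xi)=c_q$. For $z\ge C\eta^{1/4}$, the edges of $P(z)$ with normals $v_\pm$ have positive length, by Lemma \ref{lem:pyr}. So equality holds in Lemma \ref{lem:poly} (iii) for these $z$. By \eqref{margin},
\[
g_0^qF_0=\eta^{q+1}\sigma_SA\big(1+O(\eta^{1/8})\big)>\eta^{q+1}\kappa A.
\]

Finally, if $r=2$ then $P(-d)$ is empty, by \eqref{gj}. Let $r=r_*$. Since $g_0\ge1.9\eta$ and $g_i\ge1/C$ for $i\notin I$, the constraints with indices outside $S$ do not affect $P(-d)$. Hence $P(-d)\supset\eta(1-C\eta^{1/8})Q_S(r_*)$. By \eqref{margin},
\[
d^q|P(-d)|>\eta^{q+2}bA.
\]
Thus $\mu$ is stably solvable, and Proposition \ref{prop:key} is proved. \qed

\section{Proof of Proposition \ref{prop:smooth}}\label{sec:5}

In this section the dimension is arbitrary, and the constants are independent of $j$. We write $\mu=\sum\alpha_i\delta_{\nu_i}$ and $\chi_i(\nu)=\chi_{\rho_j}(\lb{\nu,\nu_i})$. The support of $\chi_i$ is called the $i$-th cap. Integrals with no measure indicated are taken with respect to the spherical measure.

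\subsection{Part (i)}

The main point is that the solutions cannot degenerate. We use an identity of Pohozaev type, as do \cite{CW06,DLL} in their non-existence results.

Let $\Om_j$ be a solution for $\mu_j^{\rho_j}$. Denote its support function by $u$, its volume by $V$, its diameter by $R$, and its surface area measure by $\ms=u^{p-1}\mu_j^{\rho_j}$. Then
\begin{equation}\label{vol}
(n+1)V=\int u\,d\ms=\int u^p\,d\mu_j^{\rho_j}.
\end{equation}
After passing to a subsequence, $\Om_j/R$ converges to a compact convex set which contains the origin. Let $W\ne\{0\}$ be its linear span and $E$ the orthogonal projection onto $W$. Call the $i$-th cap \emph{lateral} if $E\nu_i=0$. Let $\Gamma$ be the union of the other caps.

If $E\nu_i\ne0$, then $\Om_j$ has a chord vector $\zeta$ with $|\lb{\zeta,\nu}|\ge R/C$ on the $i$-th cap. For any chord vector, projecting along $\zeta$ shows that $\int|\lb{\zeta,\nu}|\,d\ms\le2(n+1)V$. Hence $\ms(\Gamma)\le CV/R$. Splitting $\Gamma$ according to whether $u\le\theta R$, we obtain, for every $\theta>0$,
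\begin{equation}\label{ends}
\int_\Gamma u\,d\ms\le C\theta V+C(\theta R)^p.
\end{equation}

Suppose that $W\ne\R^{n+1}$. The inradius of $\Om_j$ is then $o(R)$. Since $V$ is at most the inradius times the surface area, we have $\ms(\Sp^n)R/V\to\infty$. So there is a lateral cap. On such a cap $u=o(R)$, and \eqref{vol} gives $R^p=o(V)$. By \eqref{ends}, $\int_\Gamma u\,d\ms=o(V)$.

The measure $\ms$ is absolutely continuous. So $Y=u\nu+\nabla u$ is defined $\ms$-almost everywhere, and it is the boundary point with normal $\nu$. By the divergence theorem,
\begin{equation}\label{poh}
\int\lb{Y,E\nu}\,d\ms=V\dim W.
\end{equation}
We have $|\lb{Y,E\nu}|\le u+|Y-EY|=u+o(R)$. So the contribution of $\Gamma$ to \eqref{poh} is $o(V)$.

On a lateral cap, consider the tangent vector field $Z=E\nu-|E\nu|^2\nu$. It satisfies
\[
\operatorname{div}Z=\dim W-(n+1)|E\nu|^2,\qquad
\lb{\nabla\chi_i,Z}=-\chi_{\rho_j}'\,|E\nu|^2\lb{\nu,\nu_i}\le0.
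\]
Also $|E\nu|\le\rho_j$ on this cap. Integration by parts gives
\begin{align*}
\int\lb{Y,E\nu}u^{p-1}\chi_i
&=\int u^p\Big(|E\nu|^2\chi_i+\frac1{|p|}\operatorname{div}(\chi_iZ)\Big)\\
&\le\Big(\frac{\dim W}{|p|}+\rho_j^2\Big)\int u^p\chi_i.
\end{align*}
Summing over the lateral caps and using \eqref{vol} and \eqref{poh}, we get
\[
V\dim W\le\frac{n+1}{|p|}V\dim W+o(V).
\]
This is impossible, since $|p|>n+1$.

Therefore $W=\R^{n+1}$. Then $V$ is comparable to $R^{n+1}$, and $\Gamma$ is the union of all the caps. By \eqref{vol}, $V\ge R^p/C$. By \eqref{ends} with a small $\theta$, $V\le CR^p$. So $1/C\le R\le C$, and a subsequence of $\Om_j$ converges to a convex body $\Om$.

The surface areas $\int u^{p-1}d\mu_j^{\rho_j}$ are bounded and the functions $u$ are uniformly Lipschitz. Hence the support function $u_\Om$ of the limit is positive at every $\nu_i$. By weak continuity, $\ms(\Om)=\sum\alpha_iu_\Om(\nu_i)^{p-1}\delta_{\nu_i}$. Thus $\Om$ is a polytope with positive support numbers, so $\Om\in\K_o$ and $\ms_p(\Om)=\mu$.

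\subsection{Part (ii)}

Let $\mathcal D$, $\Om_y$ and $\Psi=(\Psi_1,\dots,\Psi_s)$ be as in the definition of stable solvability. We may assume that $\Psi_i(\ms_p(\Om_y))$ is positive on the face where $y_i$ is maximal. Choose independent forms $\Psi^j\to\Psi$ which vanish at $\mu_j$.

Choose $M$ such that the support functions of all the $\Om_y$ take values in $[2/M,M/2]$. Let $\mathcal X$ be the set of support functions with values in $[1/M,M]$. It is a compact convex subset of $C(\Sp^n)$. Since $\mu$ is solvable, there is also a vector $\omega$ with positive entries such that $\sum\omega_i\nu_i=0$.

For $(y,u)\in\mathcal D\times\mathcal X$, let $\pi_i$ be the probability measure with density proportional to $u^{p-1}\chi_i$. Its barycentre $\bar\nu_i$ is within $\rho_j$ of $\nu_i$. Let $(A_i)$ be the orthogonal projection of the vector
\[
\big(\ms(\Om_y)(\{\nu_i\})+\sqrt{\rho_j}\,\omega_i\big)_i
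\]
onto the subspace $\{\sum A_i\bar\nu_i=0\}$. The projection moves this vector by at most $C\rho_j$, so $A_i>0$ for large $j$.

By Minkowski's theorem there is a unique convex body which has surface area measure $\sum A_i\pi_i$ and the same centroid as $\Om_y$. Let $u'$ be its support function. The solution of the Minkowski problem depends continuously on the measure. So $u'$ is continuous in $(y,u)$, and $u'-u_{\Om_y}\to0$ uniformly as $j\to\infty$. In particular $u'\in\mathcal X$ for large $j$.

Put $\alpha'_i=A_i/\int u^{p-1}\chi_i$, and let $\Pi$ be the nearest point projection onto $\mathcal D$. By Schauder's theorem, the map
\[
(y,u)\longmapsto\big(\Pi(y-\Psi^j(\alpha')),\,u'\big)
\]
has a fixed point. At this point $u=u'$, so the body with support function $u$ has $p$-area measure with density $\sum\alpha'_i\chi_i$. Moreover, $\alpha'$ differs from the weight vector of $\ms_p(\Om_y)$ by $o(1)$.

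If $y_i$ were maximal, the fixed point equation would give $\Psi_i^j(\alpha')\le0$. For large $j$ this contradicts the sign condition. In the same way $y_i$ is not minimal. So $y$ is an interior point of $\mathcal D$, and $\Psi^j(\alpha')=0$. Hence $\alpha'$ is a positive multiple of the weight vector of $\mu_j$, and a dilation gives a solution for $\mu_j^{\rho_j}$. \qed

\section{Proof of Theorem \ref{thm:bdry}}\label{sec:6}

Let $p=0$, so that $q=1$ and $\beta_*=4/27$. Let $\Om\subset\R^3$ be a convex body containing the origin, with support function $u$. Suppose that $u\,\ms(\Om)$ is close to one of the measures $\mu_{T,\lambda}$. It suffices to show that the origin is an interior point of $\Om$. We compare the two horizontal facets by the Brunn--Minkowski inequality, in the spirit of \cite{BH15,LW26}, and keep track of the deficit.

The body need not be a polytope, but it has a facet at each atom. After a dilation, its top and bottom facets lie at heights $1$ and $-d<0$. Define $P(z)$ and $A$ as before, and write $P=P(1)$. Let $g_l=u(w_l)$, and let $|w_l|F_l$ be the area of the facet with normal $w_l$. Then \eqref{sys} holds. Put $M=\sum m_l=1+O_\Lambda(\eps)$.

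Let $\Gamma$ be the part of $\partial\Om$ where $-d<z<1$, with outer unit normal $\nu=(\nu',\nu_3)$. For $s\in[0,1]$ we have $u(\nu)\ge h_{P(s)}(\nu')+s\nu_3$. Moreover,
\[
\int_\Gamma u(\nu)=\eta MA,\qquad\int_\Gamma\nu_3=|P(-d)|-A\ge-A.
\]
Since $P(z)\supset zP$ for $z\in[0,1]$, the coarea formula gives
\[
\int_\Gamma h_{P(s)}(\nu')=2\int_{-d}^1V(P(z),P(s))\,dz\ge V(P,P(s)).
\]
Consequently,
\begin{equation}\label{deficit}
V(P,P(s))-sA+\sum_l\big(g_l+s-h_{P(s)}(v_l)\big)F_l\le\eta MA,
\end{equation}
and every term in the sum is non-negative.

\emph{Step 1.} Take $s=0$, and let $\varrho=(|P(-d)|/A)^{1/2}$. By \eqref{sys},
\[
\tfrac4{27}(d+\varrho)^3\ge d\varrho^2=\eta^3b\ge\tfrac4{27}\eta^3,
\]
so $d+\varrho\ge\eta$. By the inequalities of Minkowski and Brunn--Minkowski,
\[
V(P,P(0))\ge\sqrt{A|P(0)|}\ge A\,\frac{d+\varrho}{1+d}.
\]
Now \eqref{deficit} shows first that $d\le3\eta$, and then that the sum in \eqref{deficit} is $O_\Lambda(\eps)\eta A$. For $j\in\B$ we have $g_jF_j=\eta m_jA\ge c\eta A$. Hence
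\begin{equation}\label{half}
h_{P(0)}(v_j)\ge g_j/2\qquad(j\in\B).
\end{equation}

\emph{Step 2.} Let $R=\diam P$. If $x\in P(0)$, then $P(0)$ contains the segment $[0,x]$. So
\[
\frac{|x|A}{2R}\le V(P,[0,x])\le V(P,P(0))\le2\eta A.
\]
By \eqref{half}, $g_j\le8\eta R$ for $j\in\B$. Thus $P\subset(1+8\eta R)P_\B$, which gives $R\le3$. Therefore $g_j\le24\eta$ and $F_j\ge m_jA/24$.

Taking $s=1$ in \eqref{deficit}, we now get $h_P(v_j)\ge1-O_\Lambda(\eta)$ for $j\in\B$. Every unit vector is within $0.035$ of a base normal, and $P\subset B_{1.01}$. It follows that $P\supset B_{0.9}$. In particular $0.8A_\B\le A\le3.2$.

\emph{Step 3.} For $j\in\B$, the $j$-th facet of $\Om$ is contained in the corresponding facet of the polytope
\[
\{-d\le z\le1,\ \lb{x,v_i}\le z+g_i\text{ for all }i\in\B\}.
\]
So $F_j\le\frac12\ell_j^\B+O_\Lambda(\eta)$, and $g_j=\eta m_jA/F_j\ge0.7\eta$. On the other hand,
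\[
0.9\,\diam P(0)\le V(B_{0.9},P(0))\le V(P,P(0))\le\eta MA,
\]
so $P(0)\subset B_{4\eta}$. By \eqref{half}, every unit vector $v\in\R^2$ satisfies
\[
h_{P(0)}(v)\ge0.35\eta-0.035\cdot4\eta>0.
\]
Thus $0$ is an interior point of $P(0)$. Since $-d<0<1$, the origin is an interior point of $\Om$. \qed

\end{document}
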